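\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pr}{\mathrm{pr}}
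\newcommand{\PEff}{\overline{\mathrm{Eff}}_{\mathrm{orb}}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}_{\mathrm{orb}}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The $b$-invariant of a Fano stack via coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darda and Yasuda showed that the $b$-invariant of an adequate
anti-canonical raised line bundle on a Fano stack is the Picard number
plus the number of junior sectors, so that their stacky Batyrev--Manin
conjecture specializes to their stacky Manin conjecture. We give a
simpler proof. It rests on the observation that the classes of moving
stacky curves are stable, up to scaling, under setting any collection of
sector coordinates to zero. The proof uses neither the duality between
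pseudo-effective divisors and moving curves nor a finite cover of the
stack by a scheme. We also give a short proof of the Northcott property,
with a polynomial bound, for their height function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Batyrev and Manin \cite{BM} for rational points of varieties, and Malle
\cite{Malle} for number fields, predicted counting functions of order
$B^{a}(\log B)^{b-1}$. Ellenberg--Satriano--Zureick-Brown \cite{ESZB}
treated both problems as counts of rational points on stacks. Darda and
Yasuda \cite{DY} then attached a height $H_{\cL,c}$ to a line bundle $\cL$
on a DM (Deligne--Mumford) stack $\cX$ and a function $c$ on its sectors,
and gave two recipes for $b$. The first \cite[Conj.\ 5.6]{DY} is for Fano
stacks: add to the Picard number $\rho(\cX)$ the number $j_{c}(\cX)$ of
$c$-junior sectors. The second \cite[Conj.\ 9.10]{DY} is general: take the
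codimension $b(\cL,c)$ of a face of the orbifold pseudo-effective cone.
The theorem which ties the two together \cite[Prop.\ 9.18]{DY} says that
\begin{equation}\label{eq:main}
b(\omega_{\cX}^{-1},c)=\rho(\cX)+j_{c}(\cX)
\end{equation}
whenever $\cX$ is Fano and $(\omega_{\cX}^{-1},c)$ is adequate, and hence
that the second conjecture implies the first. The cone has since been
determined for split toric stacks \cite{DYtoric}, studied for modular
curves \cite{DH}, and generalized to wild stacks \cite{DYII}. We are not
aware of another proof of \eqref{eq:main} for arbitrary Fano stacks.

The original proof locates the face by bounding the cone from both sides.
The divisor direction is controlled by a finite Galois cover and the
duality theorem of Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}
(see \cite[Lem.\ 8.10]{DY}), together with the fact that the usual
pseudo-effective cone contains no line. Each sector direction is
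controlled by a sequence of covering families in which that sector
increasingly outweighs the others \cite[Props.\ 8.13 and 8.14]{DY}. The
$a$-invariant is computed separately, with a further argument in dimension
zero \cite[Props.\ 9.6, 9.22 and 9.25]{DY}.

Our aim is to replace these steps by one exact statement: \emph{a cyclic
cover erases any prescribed stacky points of a curve and merely rescales
the rest of its class.} Hence the dual face whose dimension is $b$
contains a coordinate projection of the class of every generic curve.
These classes span the ambient space, so $b$ is the rank of the
projection, which is $\rho(\cX)+j_{c}(\cX)$. The equality $a=1$ comes out
of the same computation, in every dimension.

The idea of using cyclic covers here is due to Darda and Yasuda
\cite[Lem.\ 8.12]{DY}, who take the degree to be large. We take it to be
divisible instead. That such ramification removes a stacky point is a form
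of Abhyankar's lemma (cf.\ \cite[Lem.\ 3.5]{BV}). The existence of a
covering family meeting a given sector is asserted in the proof of
\cite[Prop.\ 8.13]{DY}. We supply a construction by monomial curves,
similar to the one-parameter subgroups in \cite{DYtoric}. The passage from
\eqref{eq:main} to the implication between the conjectures is the same as
in \cite{DY}.

The other general result underlying these conjectures is the Northcott
property \cite[Prop.\ 4.8]{DY}, and we reprove it as well. We keep the
original strategy of counting twists over each point of the coarse moduli
space (for an earlier finiteness statement of this kind, see \cite{AJ}).
The classical cocycle of a twist takes the place of the two lemmas on
torsors \cite[Lems.\ 4.6 and 4.7]{DY}, and Minkowski's theorem takes the
place of Schmidt's bound for number fields.

Section \ref{sec:curves} collects definitions and two routine facts on
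curves. Section \ref{sec:classes} proves the projection and spanning
properties, and Section \ref{sec:ab} deduces the main result, Theorem
\ref{thm:main}. Section \ref{sec:Northcott}, on the Northcott property, is
independent of Sections \ref{sec:classes} and \ref{sec:ab}. From \cite{DY}
we take only the definitions of the objects involved.

\subsection{Notation}

Let $F$ be a number field with algebraic closure $\Fbar$ and absolute
Galois group $\Gamma_{F}$. The letter $\Omega$ stands for an algebraically
closed extension of $\Fbar$, which may vary. We fix a \emph{nice stack}
$\cX$, that is, a smooth, separated, geometrically irreducible DM stack
over $F$, other than $\Spec F$, with projective coarse moduli space
$\pi\colon\cX\to X$. We put $d=\dim\cX$ and write $\cX\langle F\rangle$
for the set of $F$-points up to isomorphism.

Some power of each line bundle on $\cX$ descends to $X$. Thus $\cX$ and
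$X$ have the same real N\'eron--Severi space $\N^{1}$; its dimension is
$\rho(\cX)$ and its dual is $\N_{1}$. We will use the local structure
theorem \cite[Th.\ 11.3.1]{Olsson}: for $x\in\cX(\Fbar)$ and $G=\Aut(x)$,
over an \'etale neighborhood of $\pi(x)$ the stack $\cX_{\Fbar}$ has the
form $[U/G]$, with $U$ smooth and affine and $x$ the image of a $G$-fixed
point.

\section{Twisted sectors and stacky curves}\label{sec:curves}

\subsection{The orbifold pseudo-effective cone}

\begin{defn}[Sectors]
Let $\cJ_{0}\cX$ be the $F$-stack of representable morphisms
$\B\mu_{l}\to\cX$, $l\ge1$. Its geometric points are pairs $(x,\iota)$
with $\iota\colon\mu_{l}\hookrightarrow\Aut(x)$. Its connected components
are the \emph{sectors}, and those with $l>1$ are \emph{twisted}. Let $I$
be the finite set of twisted sectors. If $\mu_{l}$ acts on the tangent
space at $x$ with weights $w_{1},\dots,w_{d}\in\{0,\dots,l-1\}$, the
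sector of $(x,\iota)$ has \emph{age} $\sum w_{i}/l$. We consider the
mutually dual spaces
\[
\N^{1}_{\orb}=\N^{1}\oplus\bigoplus_{\cY\in I}\RR[\cY],\qquad
\N_{1,\orb}=\N_{1}\oplus\bigoplus_{\cY\in I}\RR[\cY]^{*}.
\]
\end{defn}

\begin{defn}[Stacky curves]
An \emph{orbicurve} over $\Omega$ is a smooth, separated, irreducible,
one-dimensional DM stack of finite type with trivial generic stabilizer.
A \emph{stacky curve} is a representable $\Omega$-morphism
$f\colon\cC\to\cX_{\Omega}$ from a proper orbicurve. A stacky point
$p\in\cC$ of order $l$ has formal neighborhood
$[\Spec\Omega\llbracket t\rrbracket/\mu_{l}]$, with $\mu_{l}$ scaling $t$.
The restriction of $f$ to $\B\mu_{l}=\{t=0\}$ determines a sector
$\cY_{p}\in I$. The \emph{class} of $f$ is
\[
[f]_{\orb}=[f]+\sum_{p\text{ stacky}}[\cY_{p}]^{*}\in\N_{1,\orb},
\]
where $[f]\in\N_{1}$ is the functional $\theta\mapsto\deg f^{*}\theta$.
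\end{defn}

\begin{defn}[Cones]
A \emph{covering family} consists of a smooth surjection
$\widetilde{\cC}\to T$ onto an integral $\Fbar$-variety and a dominant
morphism $\widetilde{\cC}\to\cX_{\Fbar}$ which restricts to a stacky curve
on each closed fiber. Its class is that of a general fiber. Let
$\Mov\subset\N_{1,\orb}$ be the closed convex cone generated by these
classes. The \emph{orbifold pseudo-effective cone}
$\PEff\subset\N^{1}_{\orb}$ is the dual cone of $\Mov$.
\end{defn}

Note that every element of $\Mov$ has non-negative $[\cY]^{*}$-coordinates.

\subsection{Generic curves}

It is convenient to replace a family by its geometric generic fiber.

\begin{defn}
A morphism to $\cX_{\Omega}$ is \emph{generic} if its composition with
$\cX_{\Omega}\to\cX_{\Fbar}$ is dominant, and similarly for morphisms to
$X_{\Omega}$. Let $\Sigma\subset\N_{1,\orb}$ be the set of positive real
multiples of classes of generic stacky curves, over all $\Omega$.
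\end{defn}

\begin{lem}\label{lem:routine}
\begin{enumerate}
\item We have $\Sigma\subset\Mov$.
\item A representable morphism $\cC^{\circ}\to\cX_{\Omega}$ from an
orbicurve extends to a stacky curve $\cC\to\cX_{\Omega}$, with
$\cC^{\circ}$ open in $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Spread out a generic stacky curve $f$, with the closed immersions
$\B\mu_{l}\hookrightarrow\cC$ at its stacky points, over $T=\Spec R$ for a
finitely generated $\Fbar$-algebra $R\subset\Omega$. After shrinking $T$,
the closed fibers are stacky curves with exactly these stacky points. The
family is covering since $f$ factors through it. Degrees of line bundles
are constant in the family. So are the sectors, since each stacky point
gives a morphism from the connected scheme $T$ to $\cJ_{0}\cX$. Thus the
family has class $[f]_{\orb}$.

(2) Let $C$ be the smooth completion of the coarse moduli space of
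$\cC^{\circ}$. The morphism $\cC^{\circ}\to C\times\cX_{\Omega}$ is
representable, separated and quasi-finite. By Zariski's main theorem
\cite[Th.\ 16.5]{LMB}, $\cC^{\circ}$ is open in a stack finite over
$C\times\cX_{\Omega}$. Take for $\cC$ the normalization of its closure.
\end{proof}

\section{Classes of generic curves}\label{sec:classes}

\subsection{Erasing stacky points}

For $J\subset I$, put
\[
V_{J}=\N_{1}\oplus\bigoplus_{\cY\in J}\RR[\cY]^{*}\subset\N_{1,\orb},
\]
and let $\pr_{J}\colon\N_{1,\orb}\to V_{J}$ be the projection which sets
the remaining coordinates to zero.

\begin{prop}\label{prop:erase}
For every $J\subset I$, we have $\pr_{J}(\Sigma)\subset\Sigma$.
\end{prop}

\begin{proof}
Let $f\colon\cC\to\cX_{\Omega}$ be a generic stacky curve, let $C$ be the
coarse moduli space of $\cC$, and let $P$ be the set of stacky points $p$
with $\cY_{p}\notin J$. We may assume $P\ne\emptyset$. Let $n$ be a common
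multiple of the orders of the points of $P$. By weak approximation, there
is $h\in\Omega(C)$ which has a simple zero at each point of $P$ and is a
unit at the other stacky points. Let $D\to C$ be the smooth projective
cover given by $y^{n}=h$; it is connected by Eisenstein's criterion. The
normalization $\cD$ of $D\times_{C}\cC$ is finite of degree $n$ over
$\cC$. So $g\colon\cD\to\cC\to\cX_{\Omega}$ is a generic stacky curve with
$[g]=n[f]$, and its stacky points lie over those of $\cC$.

Over a stacky point $p\notin P$, the cover $D\to C$ is \'etale, so $\cD$
has $n$ stacky points there, each with sector $\cY_{p}$. At a point
$p\in P$ of order $l$, take the formal chart with $t^{l}=h$. Over this
chart, $D\times_{C}\cC$ is given by $t^{l}=y^{n}$. Its branches
$t=\zeta y^{n/l}$, $\zeta\in\mu_{l}$, are permuted freely by $\mu_{l}$ and
are separated by normalization, so $\cD$ has no stacky point over $p$.
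Therefore $[g]_{\orb}=n\cdot\pr_{J}([f]_{\orb})$.
\end{proof}

\subsection{Spanning}

\begin{lem}\label{lem:sector}
Every $\cY\in I$ is the sector of a stacky point of some generic stacky
curve.
\end{lem}

\begin{proof}
Choose $(x,\iota)\in\cY(\Fbar)$. Restricting the action in a chart $[U/G]$
at $x$ along $\iota$, we get a representable \'etale morphism
$[U/\mu_{l}]\to\cX_{\Fbar}$ and a fixed point $u\in U$ inducing
$(x,\iota)$. Choose local parameters $z_{1},\dots,z_{d}$ at $u$ which are
eigenfunctions of $\mu_{l}$, with weights $a_{i}\in\{1,\dots,l\}$. After
shrinking $U$, they define an equivariant \'etale morphism
$U\to\bbA^{d}_{\Fbar}$. Let $\Omega$ be an algebraic closure of the
rational function field $\Fbar(s_{1},\dots,s_{d})$. The morphism
\[
\bbA^{1}_{\Omega}\to\bbA^{d}_{\Fbar},\qquad
t\mapsto(s_{1}t^{a_{1}},\dots,s_{d}t^{a_{d}})
\]
is equivariant, and sends $0$ to the origin and $1$ to the generic point.

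Let $C'$ be the connected component of
$\bbA^{1}_{\Omega}\times_{\bbA^{d}_{\Fbar}}U$ through the fixed point
$(0,u)$. It is $\mu_{l}$-stable and \'etale over $\bbA^{1}_{\Omega}$, and
its generic point maps to a generic point of $U$. Hence $[C'/\mu_{l}]$ is
an orbicurve with a generic representable morphism to $\cX_{\Omega}$. As
$t$ is a local parameter at $(0,u)$, the sector there is $\cY$. Now apply
Lemma \ref{lem:routine}(2).
\end{proof}

\begin{prop}\label{prop:span}
The set $\Sigma$ spans $\N_{1,\orb}$.
\end{prop}

\begin{proof}
Let $\theta\in\N^{1}_{\orb}$ vanish on $\Sigma$; we show that $\theta=0$.
For $\cY\in I$ and a curve $f$ as in Lemma \ref{lem:sector}, the vector
$(\pr_{\{\cY\}}-\pr_{\emptyset})([f]_{\orb})$ is a positive multiple of
$[\cY]^{*}$, and $\theta$ vanishes on it by Proposition \ref{prop:erase}.
Hence $\theta\in\N^{1}$.

Let $C\to X_{\Omega}$ be a generic morphism from an integral projective
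curve. Since $\pi$ is surjective, the generic point of $C$ lifts to $\cX$
after a finite extension of $\Omega(C)$. By Lemma \ref{lem:routine}(2),
the lift extends to a generic stacky curve whose coarse moduli space is a
finite cover of $C$. So $\theta$ has degree zero on $C$.

It remains to check that $\theta\cdot\Gamma=0$ for every integral curve
$\Gamma\subset X_{\Fbar}$. If $d\le1$, any such curve is generic. If
$d\ge2$, we use a standard device. Let $\beta\colon Z\to X_{\Fbar}$ be the
blowup of $\Gamma$, let $E$ be the exceptional Cartier divisor, and choose
$A$ such that $A$ and $A+E$ are very ample. By Bertini's theorem, the
geometric generic members of $d-1$ very ample linear systems on $Z$ meet
in an integral curve, and this curve dominates $Z$. By the last paragraph,
$\beta^{*}\theta$ therefore vanishes on
\[
(A+E)\cdot A^{d-2}-A^{d-1}=E\cdot A^{d-2}.
\]
This cycle pushes forward to $m\Gamma$, where $m>0$ is the $A$-degree of
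the generic fiber of $E\to\Gamma$. Thus $\theta\cdot\Gamma=0$.
\end{proof}

\section{\texorpdfstring{$a$- and $b$}{a- and b}-invariants; Fano stacks}
\label{sec:ab}

\subsection{The main theorem}

\begin{defn}
A \emph{raising function} is a function $c\colon I\to\RR$, extended by
zero to the non-twisted sector. For a line bundle $\cL$ on $\cX$, put
\[
[\cL,c]=[\cL]+\sum_{\cY\in I}c(\cY)[\cY],\qquad
[K_{\cX,\orb}]=[\omega_{\cX}]+\sum_{\cY\in I}(\age(\cY)-1)[\cY].
\]
The \emph{raised line bundle} $(\cL,c)$ is \emph{big} if $[\cL,c]$ is an
interior point of $\PEff$. In that case $a(\cL,c)$ is the unique $a\in\RR$
for which $\eta=a[\cL,c]+[K_{\cX,\orb}]$ is a boundary point of $\PEff$,
and
\[
b(\cL,c)=\dim(\Mov\cap\eta^{\perp}).
\]
\end{defn}

\begin{defn}
The stack $\cX$ is \emph{Fano} if $[\omega_{\cX}^{-1}]$ is ample on $X$.
Put $\age_{c}=\age+c$. A sector $\cY\in I$ is \emph{$c$-junior} if
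$\age_{c}(\cY)=1$, and $j_{c}(\cX)$ is the number of such sectors. For a
Fano stack, the function $c$ is \emph{adequate} if $\age_{c}\ge1$ on $I$
and, in case $d=0$, some sector is $c$-junior. The pair
$(\omega_{\cX}^{-1},c)$ is \emph{adequate} if it is big and $c$ is
adequate.
\end{defn}

The last notion is \cite[Def.\ 9.4]{DY} for $\cL=\omega_{\cX}^{-1}$. The
further normalization required there for $d>0$, that $[\cL]+[\omega_{\cX}]$
lie on the boundary of the usual pseudo-effective cone, holds because this
class is zero.

Both conjectures assume that the $F$-points of $\cX$ are Zariski dense,
and predict
\[
\#\{x\in\cX\langle F\rangle\setminus T\mid H_{\cL,c}(x)\le B\}
\sim CB(\log B)^{b-1}\qquad(B\to\infty)
\]
with $C>0$ and $T$ thin. The \emph{stacky Batyrev--Manin conjecture}
\cite[Conj.\ 9.10]{DY} asserts this with $b=b(\cL,c)$ and a specified $T$,
when $X$ is geometrically rationally connected and $(\cL,c)$ is big and
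adequate. The \emph{stacky Manin conjecture} \cite[Conj.\ 5.6]{DY} asserts
it with $b=\rho(\cX)+j_{c}(\cX)$ and some $T$, when $\cX$ is Fano,
$\cL=\omega_{\cX}^{-1}$ and $c$ is adequate.

\begin{thm}[{Darda--Yasuda \cite[Prop.\ 9.18]{DY}}]\label{thm:main}
If $\cX$ is Fano and $(\omega_{\cX}^{-1},c)$ is adequate, then
\[
a(\omega_{\cX}^{-1},c)=1\qquad\text{and}\qquad
b(\omega_{\cX}^{-1},c)=\rho(\cX)+j_{c}(\cX).
\]
Consequently, the stacky Batyrev--Manin conjecture implies the stacky
Manin conjecture for $(\cX,c)$.
\end{thm}

\begin{proof}
Let $J$ be the set of $c$-junior sectors. All coefficients in the sum
\[
\eta:=[\omega_{\cX}^{-1},c]+[K_{\cX,\orb}]
=\sum_{\cY\in I\setminus J}(\age_{c}(\cY)-1)[\cY]
\]
are positive. Since sector coordinates are non-negative on $\Mov$, we have
$\eta\in\PEff$ and
\[
\Mov\cap\eta^{\perp}=\Mov\cap V_{J}\supset\pr_{J}(\Sigma),
\]
the inclusion coming from Proposition \ref{prop:erase} and Lemma
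\ref{lem:routine}(1). By Proposition \ref{prop:span}, $\pr_{J}(\Sigma)$
spans $V_{J}$. So $\Mov\cap\eta^{\perp}$ has dimension
$\dim V_{J}=\rho(\cX)+j_{c}(\cX)$. This number is positive, as
$\rho(\cX)>0$ if $d>0$ and $j_{c}(\cX)>0$ if $d=0$. Hence $\eta$ is a
boundary point of $\PEff$, and both formulas follow.

For the last assertion, we need $X_{\Fbar}$ to be rationally connected,
and we argue as in \cite{DY}. Let $\Delta=\sum(1-1/e_{D})D$, where $e_{D}$
is the ramification index of $\pi$ along the prime divisor
$D\subset X_{\Fbar}$. On each chart $[U/G]$, the Hurwitz formula shows
that $K_{X}+\Delta$ pulls back to $K_{U}$. So $-(K_{X}+\Delta)$
corresponds to $\omega_{\cX}^{-1}$ and is ample. The pair
$(X_{\Fbar},\Delta)$ is Kawamata log terminal, because $U$ is smooth and
this property descends along finite crepant morphisms
\cite[Prop.\ 5.20]{KM}. By \cite[Th.\ 1]{Zhang}, a projective variety in
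characteristic zero carrying such a pair with $-(K+\Delta)$ nef and big is
rationally connected.
\end{proof}

\begin{rem}
In \cite{DY}, $b$ is also described as the codimension of the minimal face
of $\PEff$ containing $\eta$. The proof gives this too. The face dual to
$\Mov\cap\eta^{\perp}$ is $\PEff\cap V_{J}^{\perp}$, and it contains the
open positive orthant of $V_{J}^{\perp}=\bigoplus_{\cY\notin J}\RR[\cY]$,
in which $\eta$ lies. So it is the minimal face, and its codimension is
$\dim V_{J}$.
\end{rem}

\subsection{Bigness}

This subsection is not needed for the proof. It concerns the bigness
hypothesis, which is part of \cite[Def.\ 9.4]{DY} and without which
$b(\cL,c)$ is not defined.

\begin{rem}
If $\cX$ is Fano and $c\ge0$ is adequate, then $(\omega_{\cX}^{-1},c)$ is
automatically big. Indeed, the generic stabilizer acts trivially on the
tangent space, so some effective Cartier divisor $D$ on $X$ contains the
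images of all sectors of positive age. A general member $f$ of a covering
family has at most $\deg f^{*}D$ points over $D$. Thus
$\xi=[D]-\sum_{\age(\cY)>0}[\cY]$ lies in $\PEff$. Since $c\ge1$ on
twisted sectors of age zero, for small $\epsilon>0$ the class
$[\omega_{\cX}^{-1},c]-\epsilon\xi$ has ample $\N^{1}$-component and
positive sector coordinates. Such classes form an open subset of $\PEff$.
\end{rem}

\begin{example}
Bigness can fail when $c$ takes negative values. Consider
\[
\cX=\{x_{0}^{6}+x_{1}^{6}+x_{2}^{6}+y_{0}^{3}+y_{1}^{3}=0\}
\subset\cP(1,1,1,2,2).
\]
It has $\omega_{\cX}^{-1}=\cO(1)$ and three geometric stacky points, each
of order $2$ and age $3/2$. So $c=-1/2$ is adequate. The curves
$x_{1}=s_{1}x_{0}$, $x_{2}=s_{2}x_{0}$ with $1+s_{1}^{6}+s_{2}^{6}\ne0$
form a covering family. Each has degree $3/2$ and three stacky points, so
its class pairs to zero with $[\omega_{\cX}^{-1},c]$. This pair is
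therefore not big, and the stacky Batyrev--Manin conjecture makes no
assertion about it. In particular, \cite[Lem.\ 8.16]{DY}, by which bigness
in positive dimension would depend only on $\cL$, needs a restriction on
$c$. (An erratum to \cite{DY} is appended to \cite{DYII}; we have not
compared it with this example and claim no priority.)
\end{example}

\section{Unstable heights; the Northcott property}\label{sec:Northcott}

We recall the height from \cite[Sections 2 and 4]{DY}. Fix a sufficiently
large finite set $S$ of places, containing the infinite ones, and a smooth
proper tame DM model of $\cX$ over the $S$-integers. For a finite place
$v$, let $q_{v}$ be the size of the residue field and $R_{v}$ the integer
ring of the maximal unramified extension of $F_{v}$. For $v\notin S$, a
point $x\in\cX(F)$ extends to a representable morphism from the $l$-th
root stack of $\Spec R_{v}$ to the model, for a unique $l$
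\cite[Th.\ 3.1]{BV}. The sector determined by the closed point is the
\emph{residue} $\psi_{v}(x)$. It is non-twisted exactly when $l=1$, that
is, when $x$ extends to an $R_{v}$-point; this holds for almost all $v$.
If $L$ is the $\QQ$-line bundle on $X$ corresponding to $\cL$ and $H_{L}$
is its Weil height, then
\[
H_{\cL,c}(x)=H_{L}(\pi(x))\prod_{v\notin S}q_{v}^{c(\psi_{v}(x))},
\]
up to a factor bounded above and below by positive constants.

The next lemma is the classical theorem of Hermite in quantitative form.

\begin{lem}\label{lem:Hermite}
Fix $n$. The number of continuous homomorphisms $\Gamma_{F}\to S_{n}$
whose ramified finite places satisfy $\prod q_{v}\le Q$ is bounded by a
polynomial in $Q$.
\end{lem}

\begin{proof}
The fixed field $K$ of the kernel has degree $e\le n!\,[F:\QQ]$ over
$\QQ$, and each $K$ arises from at most $(n!)^{n!}$ homomorphisms. The
exponents in the discriminant of $K/F$ are bounded in terms of $e$, so the
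absolute discriminant $|d_{K}|$ is polynomially bounded in $Q$. For the
norm $\max_{\sigma}|\sigma(\alpha)|$, the successive minima of $\cO_{K}$
are at least $1$, and their product is $O(|d_{K}|^{1/2})$ by Minkowski's
second theorem. So $K$ is spanned by $e$ algebraic integers whose
conjugates are all $O(|d_{K}|^{1/2})$. Counting minimal polynomials, we
find only polynomially many such integers.
\end{proof}

\begin{prop}[{Darda--Yasuda \cite[Prop.\ 4.8]{DY}}]
If $L$ is ample and $c>0$ on $I$, then there are $C,m>0$ with
\[
\#\{x\in\cX\langle F\rangle\mid H_{\cL,c}(x)\le B\}\le CB^{m}
\qquad\text{for all }B>0.
\]
\end{prop}

\begin{proof}
Choose $\delta>0$ with $c\ge\delta$ on $I$, and let $r(x)$ be the product
of the $q_{v}$, $v\notin S$, for which $\psi_{v}(x)$ is twisted. Then
$H_{\cL,c}(x)\gg H_{L}(\pi(x))\,r(x)^{\delta}$ and $H_{L}\gg1$. So the set
in question is empty for small $B$, and it suffices to bound its size by a
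polynomial in $B$. Its elements satisfy $H_{L}(\pi(x))\ll B$ and
$r(x)\ll B^{1/\delta}$. A projective space has polynomially many
$F$-points of height at most $B$ \cite{Schanuel}, so there are
polynomially many possibilities for $\pi(x)$.

Fix $x_{0}$ of height at most $B$, and consider the points $x$ of height
at most $B$ with $\pi(x)=\pi(x_{0})$. The order of $G=\Aut(x_{0,\Fbar})$
is bounded in terms of $\cX$. For each $x$, choose an isomorphism
$\phi_{x}\colon x_{0,\Fbar}\to x_{\Fbar}$. Through the bijection
$g\mapsto\phi_{x}g$, the Galois action on $\Iso(x_{0,\Fbar},x_{\Fbar})$
becomes a homomorphism
\[
\tau_{x}\colon\Gamma_{F}\to\Sym(G),\qquad
\tau_{x}(\sigma)(1)=\phi_{x}^{-1}\sigma(\phi_{x}).
\]
If $\tau_{x}=\tau_{x'}$, then $\phi_{x'}\phi_{x}^{-1}$ is Galois
invariant, so $x\cong x'$ over $F$.

Suppose that $v\notin S$ and that both $x_{0}$ and $x$ extend to
$R_{v}$-points. The scheme of isomorphisms between the extensions is
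finite and unramified over the strictly henselian ring $R_{v}$, hence a
disjoint union of closed subschemes of $\Spec R_{v}$. So $\tau_{x}$ is
unramified at $v$. The ramified finite places of $\tau_{x}$ therefore
satisfy $\prod q_{v}\ll r(x_{0})r(x)\ll B^{2/\delta}$. By Lemma
\ref{lem:Hermite}, the number of such $x$ is bounded by a polynomial in
$B$ which is independent of $x_{0}$.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[AJ16]{AJ}
K.~Ascher and A.~Javanpeykar.
Bounding heights uniformly in families of hyperbolic varieties.
arXiv:1609.05091.

\bibitem[BDPP13]{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell.
The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension.
\emph{J. Algebraic Geom.}, 22:201--248, 2013.

\bibitem[BM90]{BM}
V.~V.~Batyrev and Yu.~I.~Manin.
Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es
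alg\'ebriques.
\emph{Math. Ann.}, 286:27--43, 1990.

\bibitem[BV22]{BV}
G.~Bresciani and A.~Vistoli.
An arithmetic valuative criterion for proper maps of tame algebraic stacks.
arXiv:2210.03406.

\bibitem[DH26]{DH}
R.~Darda and C.~Han.
The stacky Batyrev--Manin conjecture and modular curves.
arXiv:2602.19771.

\bibitem[DY25a]{DYII}
R.~Darda and T.~Yasuda.
The Batyrev--Manin conjecture for DM stacks II.
arXiv:2502.07157.

\bibitem[DY25b]{DYtoric}
R.~Darda and T.~Yasuda.
Orbifold pseudo-effective cones of toric stacks.
arXiv:2508.20434.

\bibitem[DY26]{DY}
R.~Darda and T.~Yasuda.
The Batyrev--Manin conjecture for DM stacks.
\emph{J. Eur. Math. Soc.}, 28:2351--2400, 2026.
Statement numbers follow arXiv:2207.03645.

\bibitem[ESZB23]{ESZB}
J.~S.~Ellenberg, M.~Satriano, and D.~Zureick-Brown.
Heights on stacks and a generalized Batyrev--Manin--Malle conjecture.
\emph{Forum Math. Sigma}, 11, 2023.

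\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori.
\emph{Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly.
\emph{Champs alg\'ebriques}.
Springer, 2000.

\bibitem[Mal04]{Malle}
G.~Malle.
On the distribution of Galois groups, II.
\emph{Experiment. Math.}, 13:129--135, 2004.

\bibitem[Ols16]{Olsson}
M.~Olsson.
\emph{Algebraic spaces and stacks}.
American Mathematical Society, 2016.

\bibitem[Sch79]{Schanuel}
S.~H.~Schanuel.
Heights in number fields.
\emph{Bull. Soc. Math. France}, 107:433--449, 1979.

\bibitem[Zha06]{Zhang}
Q.~Zhang.
Rational connectedness of log $\QQ$-Fano varieties.
\emph{J. Reine Angew. Math.}, 590:131--142, 2006.

\end{thebibliography}

\end{document}
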